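\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\A}{{\mathcal A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the factorization theorem in the positive cone of a finite von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Andruchow and Larotonda: the positive cone of a finite von Neumann algebra projects orthogonally onto each convex set $e^H$ such that $H$ has an orthogonal supplement, and invertible elements factor accordingly as $e^xe^yu$. The projection is found by following one ordinary differential equation in $H$. Operator monotonicity of the logarithm keeps the solution bounded in the uniform norm, and this removes the difficulty caused by the incompleteness of the trace metric. The argument also gives a sharp bound for the norm of the first factor.
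\end{abstract}

\setlength{\parindent}{0cm}
\setlength{\parskip}{3pt}

\section{Introduction}

Fix a von Neumann algebra $\A$ and a faithful normal tracial state $\tau$ on it. We write $\|\cdot\|$ for the uniform norm, $\ip{a}{b}=\tau(b^*a)$ and $\|a\|_2=\ip{a}{a}^{1/2}$. Let $\A_h$ be the selfadjoint part of $\A$ and $\Sigma=e^{\A_h}$ the cone of positive invertible elements. A curve $\gamma$ in $\Sigma$, piecewise $C^1$ for the uniform norm, has length
\[
\int_0^1\|\gamma^{-1/2}\,\dot\gamma\,\gamma^{-1/2}\|_2\,dt=\int_0^1\tau(\gamma^{-1}\dot\gamma\gamma^{-1}\dot\gamma)^{1/2}\,dt,
\]
and $\dist(p,q)$ is the infimum of the lengths of the curves from $p$ to $q$. By cyclicity of the trace, $p\mapsto gpg^*$ is an isometry for each invertible $g\in\A$. For $p,q\in\Sigma$ put
\[
L_p(q)=\ln(p^{-1/2}qp^{-1/2}),\qquad \delta_{p,q}(t)=p^{1/2}e^{tL_p(q)}p^{1/2}\quad(t\in\mathbb R).
\]
The curve $\delta_{p,q}$ is the geodesic through $p$ and $q$. A subset of $\Sigma$ is \emph{convex} if it contains the whole geodesic through any two of its points.

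\medskip

Let $H\subset\A_h$ be a norm closed real subspace, and let $H^\perp$ be its orthogonal in $\A_h$. Suppose that $\A_h=H\oplus H^\perp$ and that $M=e^H$ is convex. The latter amounts to $[x,[x,y]]\in H$ for all $x,y\in H$ (Theorem \ref{convex}). Our aim is a simple proof of the main theorem of E. Andruchow and G. Larotonda \cite{al}, which consists of these assertions:
\begin{enumerate}
\item For each $r\in\Sigma$ there is exactly one point $p=\Pi_M(r)$ of $M$ such that $\delta_{p,r}$ is orthogonal to $M$ at $p$ (Theorem \ref{main}).
\item This is the unique point of $M$ nearest to $r$, and $\Pi_M$ does not increase distances (Corollary \ref{nearest}).
\item Each invertible element is uniquely a product $e^xe^yu$ with $x\in H$, $y\in H^\perp$ and $u$ unitary (Corollary \ref{factor}).
\end{enumerate}

For matrices this is due to G.D. Mostow \cite{mostow}. For matrices and for Hilbert--Schmidt operators one can obtain $\Pi_M(r)$ by minimizing the distance to $r$ over $M$, which is then complete \cite{laro,tumpach,tl}. In a II$_1$ algebra $M$ need not be complete \cite{cl2}, and the whole difficulty is to show that the minimizer is a bounded invertible operator.

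For this step \cite{al} refers to H. Porta and L. Recht \cite{pr}, who show that the normal exponential map is a global diffeomorphism when the projection $P:\A_h\to H$ comes from a conditional expectation. C. Conde and G. Larotonda \cite{cl1} extended that result to projections of norm one (see also \cite[Section 3]{mig2}). Under the present hypotheses $\|P\|$ can be arbitrarily large: for $H=\mathbb Rh$ it equals $\|h\|\,\tau(|h|)/\tau(h^2)$. When $H$ is the fixed space of an involution of a Euclidean Jordan algebra, K. Koufany and Y. Lim \cite{kl} give the factors in closed form.

\medskip

Our argument is as follows. We need a zero of $F(x)=PL_{e^x}(r)$, $x\in H$. This map differs from $-x$ by a bounded term, so the solutions of $\dot x=F(x)$ are bounded in the uniform norm. The distance from $e^x$ to $r$ decreases along them, which produces approximate zeros. These form a Cauchy sequence for $\|\cdot\|_2$, and the limit is in $\A$ because the sequence is bounded. The inequality that gives the Cauchy property also gives uniqueness and contractivity. We use no Jacobi fields, comparison triangles or contour integrals, and we do not study the differential of the normal exponential map.

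The results of Sections 2 to 4 are known. We prove them all, so that the paper depends only on textbook facts.

\section{Two inequalities}

The first inequality is the infinitesimal form of the exponential metric increasing property, which goes back to Mostow \cite{mostow}; see also R. Bhatia \cite{bhatia}. For $x,v\in\A_h$ let
\[
T_x(v)=e^{-x/2}\Bigl(\frac{d}{dt}\Big|_{t=0}e^{x+tv}\Bigr)e^{-x/2}.
\]
Since $\ln(1+a)=a+O(\|a\|^2)$, we have in the uniform norm
\begin{equation}\label{taylor}
L_{e^x}(e^{x+tv})=t\,T_x(v)+O(t^2).
\end{equation}

\begin{lemm}\label{tx}
If $x,v\in\A_h$, then $\ip{T_x(v)}{v}\ge\|v\|_2^2$. In particular $\|T_x(v)\|_2\ge\|v\|_2$.
\end{lemm}
\begin{proof}
Duhamel's formula for the derivative of the exponential reads $T_x(v)=\int_{-1/2}^{1/2}e^{sx}ve^{-sx}\,ds$. With $b=e^{sx/2}ve^{-sx/2}$, the Cauchy--Schwarz inequality gives
\[
\tau(e^{sx}ve^{-sx}v)=\tau(b^*b)\ge|\tau(b^2)|=\tau(v^2).
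\]
Now integrate in $s$.
\end{proof}

The second is a form of the same property for the uniform norm, studied by G. Corach, H. Porta and L. Recht \cite{cpr}.

\begin{lemm}\label{uniform}
If $x\in\A_h$ and $r\in\Sigma$, then $\|L_{e^x}(r)+x\|\le\|\ln r\|$.
\end{lemm}
\begin{proof}
Let $c=\|\ln r\|$. From $e^{-c}\le r\le e^c$ we get
\[
e^{-x-c}\le e^{-x/2}re^{-x/2}\le e^{-x+c}.
\]
The logarithm is operator monotone, so $-x-c\le L_{e^x}(r)\le -x+c$.
\end{proof}

\section{Distance estimates}

Integrating Lemma \ref{tx} in the usual way \cite{mostow,lang} gives the only geometric fact that we need.

\begin{theo}\label{emi}
For $p,q,r\in\Sigma$,
\begin{equation}\label{dist}
\dist(q,r)\ge\|L_p(q)-L_p(r)\|_2\qquad\text{and}\qquad \dist(p,r)=\|L_p(r)\|_2 .
\end{equation}
Moreover, $\delta_{p,r}|_{[0,1]}$ is a shortest curve from $p$ to $r$.
\end{theo}
\begin{proof}
Applying the isometry $a\mapsto p^{-1/2}ap^{-1/2}$, we may assume $p=1$. By Lemma \ref{tx}, a curve $\gamma=e^\alpha$ from $q$ to $r$ has length
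\[
\int_0^1\|T_\alpha(\dot\alpha)\|_2\,dt\ge\int_0^1\|\dot\alpha\|_2\,dt\ge\|\ln q-\ln r\|_2 .
\]
When $q=1$, the curve $e^{t\ln r}$ attains this bound.
\end{proof}

\begin{coro}\label{variation}
Fix $r\in\Sigma$. The function $f(x)=\dist(e^x,r)^2$ is smooth on $\A_h$ for the uniform norm, and $df_x(v)=-2\ip{L_{e^x}(r)}{T_x(v)}$.
\end{coro}
\begin{proof}
Smoothness follows from $f(x)=\|L_{e^x}(r)\|_2^2$. By (\ref{dist}), the function
\[
t\mapsto f(x+tv)-\|L_{e^x}(e^{x+tv})-L_{e^x}(r)\|_2^2
\]
is nonnegative and vanishes at $t=0$. So its derivative vanishes there, and (\ref{taylor}) gives the formula.
\end{proof}

\begin{rema}
Although we shall not use it, the convexity of the distance proved in \cite{al} also follows, by the argument in \cite[Chapter XI]{lang}. If $m=\delta_{q,r}(\frac12)$, then $mq^{-1}m=r$, so $L_m(q)=-L_m(r)$. Then (\ref{dist}) and the parallelogram law give, for every $s\in\Sigma$,
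\[
\dist(s,q)^2+\dist(s,r)^2\ge 2\dist(s,m)^2+\tfrac12\dist(q,r)^2 .
\]
A geodesic space with this property is CAT(0), and in such a space the distance between two geodesics is a convex function \cite[II.1.9, II.2.2]{bh}.
\end{rema}

\section{Convex exponential sets}

The next criterion is obtained in \cite{mostow} and \cite{al} from a differential equation. We use instead the familiar fact that the symmetric Baker--Campbell--Hausdorff series has only odd terms (compare \cite{mqz}).

\begin{theo}\label{convex}
Let $H\subset\A_h$ be a norm closed real subspace and $M=e^H$. The following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is convex.
\item[(b)] $aba\in M$ for all $a,b\in M$.
\item[(c)] $[x,[x,y]]\in H$ for all $x,y\in H$.
\end{enumerate}
When they hold,
\begin{equation}\label{stable}
L_p(M)=H\quad(p\in M)\qquad\text{and}\qquad T_x(H)\subset H\quad(x\in H).
\end{equation}
\end{theo}
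\begin{proof}
The set $M$ is closed under real powers. Thus (a) implies (b) because $aba=\delta_{b^{-1},a}(2)$, and (b) implies (a) by the formula for $\delta_{p,q}$. Also (b) gives $p^{-1/2}Mp^{-1/2}=M$ for $p\in M$, which is the first half of (\ref{stable}). The second half then follows from (\ref{taylor}), as $H$ is closed.

To compare (b) with (c), take $x,y\in H$ and let $\alpha(t)=\ln(e^{tx}e^{ty}e^{tx})$. This function is odd, and it is real analytic on $\mathbb R$ by the holomorphic functional calculus. By the Baker--Campbell--Hausdorff formula, its $n$-th Taylor coefficient at $0$ is a real linear combination of brackets $[a_1,[a_2,\dots[a_{n-1},a_n]\dots]]$ with $a_i\in\{x,y\}$. The first terms are
\[
\alpha(t)=t(2x+y)+\frac{t^3}{6}\bigl([y,[y,x]]-[x,[x,y]]\bigr)+O(t^5).
\]
If (b) holds, then $\alpha$ takes values in $H$, so the coefficient of $t^3$ is in $H$. Replacing $y$ by $-y$ and subtracting gives (c).

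Assume (c). Modulo $H$, the trilinear map $(a,b,c)\mapsto[a,[b,c]]$ on $H^3$ is antisymmetric in $a,b$ and in $b,c$, hence invariant under cyclic permutations. The Jacobi identity then gives $3[a,[b,c]]\in H$. By induction, all the above brackets of odd length lie in $H$, and hence so do all the Taylor coefficients of $\alpha$. The image of $\alpha$ in $\A_h/H$ is therefore an analytic function on $\mathbb R$ which vanishes near $0$. So it vanishes at $t=1$, which is (b).
\end{proof}

\section{Projection and factorization}

In this section $H$ is norm closed, $M=e^H$ is convex, and $\A_h=H\oplus H^\perp$. (Any orthogonal supplement of $H$ must equal $H^\perp$.) The projection $P$ onto $H$ with kernel $H^\perp$ is contractive for $\|\cdot\|_2$. It is bounded for the uniform norm by the closed graph theorem, and $\|P\|$ denotes its norm in this sense.

By (\ref{stable}), the velocities at $p\in M$ of the geodesics in $M$ form the space $p^{1/2}Hp^{1/2}$. The velocity of $\delta_{p,r}$ is $p^{1/2}L_p(r)p^{1/2}$, and the inner product at $p$ is $\tau(p^{-1}vp^{-1}w)$. Therefore
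\[
\delta_{p,r}\text{ is orthogonal to }M\text{ at }p\iff PL_p(r)=0 .
\]
We first show that two approximate solutions of this equation are close to each other.

\begin{lemm}\label{close}
If $p,q\in M$ and $r\in\Sigma$, then
\[
\dist(p,q)\le\|PL_p(r)\|_2+\|PL_q(r)\|_2 .
\]
\end{lemm}
\begin{proof}
Since $L_p(q)\in H$, we have
\[
\ip{L_p(q)}{L_p(r)}=\ip{L_p(q)}{PL_p(r)}\le\dist(p,q)\,\|PL_p(r)\|_2 .
\]
Squaring the inequality in (\ref{dist}) thus gives
\begin{equation}\label{cosine}
\dist(q,r)^2\ge\dist(p,r)^2+\dist(p,q)^2-2\dist(p,q)\,\|PL_p(r)\|_2 .
\end{equation}
Add to this the same inequality with $p$ and $q$ exchanged.
\end{proof}

Next we recall the standard behaviour of $\|\cdot\|_2$ on bounded sets, which is also the source of completeness in \cite{cl2} and in M. Miglioli's note \cite{mig1}.

\begin{lemm}\label{limit}
Let $(x_n)\subset\A_h$ be Cauchy for $\|\cdot\|_2$, with $\|x_n\|\le R$. Then there is $x\in\A_h$ with $\|x\|\le R$ such that $x_n\to x$ and $L_{e^{x_n}}(r)\to L_{e^x}(r)$ in the $2$-norm, for every $r\in\Sigma$.
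\end{lemm}
\begin{proof}
The ball of radius $R$ in $\A_h$ is $\sigma$-weakly compact; let $x$ be a cluster point of $(x_n)$ in it. As $\tau$ is normal, $\|a\|_2=\sup\{|\tau(ab)|:b\in\A,\ \|b\|_2\le1\}$ is $\sigma$-weakly lower semicontinuous. Hence $\|x-x_n\|_2\le\sup_{m\ge n}\|x_m-x_n\|_2\to0$.

Since $\|abc\|_2\le\|a\|\,\|b\|_2\,\|c\|$, products are continuous for $\|\cdot\|_2$ on norm bounded sets. By polynomial approximation, so is $a\mapsto\varphi(a)$ on the selfadjoint elements with spectrum in a compact interval where $\varphi$ is continuous. Apply this to $e^{-t/2}$ on $[-R,R]$, and then to $\ln t$ on $[e^{-R-c},e^{R+c}]$, where $c=\|\ln r\|$.
\end{proof}

We come to the main point. Reaching a minimizer along a descent flow is an old idea; see H. Karcher's construction of the center of mass \cite{karcher}. Here the flow is written in the linear coordinate $x=\ln p$, where Lemma \ref{uniform} controls it.

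\begin{theo}\label{main}
For every $r\in\Sigma$ there is a unique point $p=\Pi_M(r)$ of $M$ such that $PL_p(r)=0$. It satisfies $\|\ln p\|\le\|P\|\,\|\ln r\|$.
\end{theo}
\begin{proof}
Uniqueness is immediate from Lemma \ref{close}. For existence, put $R=\|P\|\,\|\ln r\|$ and consider the smooth map
\[
F:H\to H,\qquad F(x)=PL_{e^x}(r)
\]
of the Banach space $(H,\|\cdot\|)$. By Lemma \ref{uniform},
\[
\|F(x)+x\|=\|P(L_{e^x}(r)+x)\|\le R\qquad(x\in H).
\]
Let $x(t)$, $0\le t<t_*$, be the maximal solution of $\dot x=F(x)$, $x(0)=0$. Then $\|\frac{d}{dt}(e^tx(t))\|\le Re^t$, so
\[
\|x(t)\|\le R\qquad\text{and}\qquad\|\dot x(t)\|\le 2R .
\]
If $t_*$ were finite, $x(t)$ would have a limit at $t_*$ and the solution could be continued. Hence $t_*=\infty$.

Since $T_x(F(x))\in H$ by (\ref{stable}), Corollary \ref{variation} and Lemma \ref{tx} give, along the solution,
\begin{align*}
\frac{d}{dt}\dist(e^{x},r)^2&=-2\ip{L_{e^x}(r)}{T_x(F(x))}\\
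&=-2\ip{F(x)}{T_x(F(x))}\le-2\|F(x)\|_2^2 .
\end{align*}
A squared distance cannot become negative, so there are points $x_n=x(t_n)$ with $\|F(x_n)\|_2\to0$. By (\ref{dist}) and Lemma \ref{close},
\[
\|x_n-x_m\|_2\le\dist(e^{x_n},e^{x_m})\le\|F(x_n)\|_2+\|F(x_m)\|_2\to0 .
\]
Let $x_\infty$ be the limit given by Lemma \ref{limit}, so that $\|x_\infty\|\le R$. As $P$ is continuous for $\|\cdot\|_2$, we obtain $Px_\infty=x_\infty$ and $PL_{e^{x_\infty}}(r)=\lim F(x_n)=0$. Take $p=e^{x_\infty}$.
\end{proof}

\begin{rema}
The constant $\|P\|$ is optimal for every $H$. Let $z\in\A_h$. Then $L_{e^{tPz}}(e^{tz})=t(z-Pz)+O(t^2)$, so (\ref{dist}) and Lemma \ref{close} give $\|\ln\Pi_M(e^{tz})-tPz\|_2=O(t^2)$. Closed balls of the uniform norm are closed for $\|\cdot\|_2$ by Lemma \ref{limit}. Hence a bound $\|\ln\Pi_M(r)\|\le C\|\ln r\|$, valid for all $r$, forces $\|Pz\|\le C\|z\|$.
\end{rema}

\begin{coro}\label{nearest}
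The point $\Pi_M(r)$ is the unique point of $M$ nearest to $r$, and $\dist(\Pi_M(r),\Pi_M(s))\le\dist(r,s)$ for all $r,s\in\Sigma$.
\end{coro}
\begin{proof}
Let $p=\Pi_M(r)$. For $q\in M$, inequality (\ref{cosine}) becomes $\dist(q,r)^2\ge\dist(p,r)^2+\dist(p,q)^2$, which proves the first claim. For the second, apply Lemma \ref{close} to $p$, $\Pi_M(s)$ and $s$, and then use (\ref{dist}):
\[
\dist(p,\Pi_M(s))\le\|PL_p(s)\|_2=\|P(L_p(s)-L_p(r))\|_2\le\dist(r,s).\qedhere
\]
\end{proof}

\begin{coro}\label{factor}
Let $H\subset\A_h$ be a norm closed real subspace such that $\A_h=H\oplus H^\perp$ and $[x,[x,y]]\in H$ for all $x,y\in H$.
\begin{enumerate}
\item Each $r\in\Sigma$ has a unique expression $r=e^xe^we^x$ with $x\in H$ and $w\in H^\perp$. In it, $e^{2x}$ is the unique point of $e^H$ nearest to $r$.
\item Each invertible $g\in\A$ has a unique expression $g=e^xe^yu$ with $x\in H$, $y\in H^\perp$ and $u$ unitary.
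\end{enumerate}
\end{coro}
\begin{proof}
The set $M=e^H$ is convex by Theorem \ref{convex}. For $x\in H$ and $w\in\A_h$, the equation $r=e^xe^we^x$ says that $w=L_{e^{2x}}(r)$. By Theorem \ref{main}, this element is in $H^\perp$ exactly when $e^{2x}=\Pi_M(r)$. With Corollary \ref{nearest}, this proves the first part. The second follows by taking $r=gg^*$, since the invertible element $e^{-y}e^{-x}g$ is unitary exactly when $gg^*=e^xe^{2y}e^x$.
\end{proof}

In particular, the corollary applies to the selfadjoint part of any von Neumann subalgebra of $\A$, such as a maximal abelian one. In that case $P$ is the restriction of the trace preserving conditional expectation.

\begin{thebibliography}{99}

\bibitem{al} E. Andruchow, G. Larotonda, \emph{Nonpositively curved metric in the positive cone of a finite von Neumann algebra}, J. London Math. Soc. (2) 74 (2006), 205--218; arXiv:0808.1774.

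\bibitem{bhatia} R. Bhatia, \emph{On the exponential metric increasing property}, Linear Algebra Appl. 375 (2003), 211--220.

\bibitem{bh} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{cl1} C. Conde, G. Larotonda, \emph{Manifolds of semi-negative curvature}, arXiv:0810.4562.

\bibitem{cl2} C. Conde, G. Larotonda, \emph{Spaces of nonpositive curvature arising from a finite algebra}, arXiv:0908.3725.

\bibitem{cpr} G. Corach, H. Porta, L. Recht, \emph{A geometric interpretation of Segal's inequality $\|e^{X+Y}\|\le\|e^{X/2}e^Ye^{X/2}\|$}, Proc. Amer. Math. Soc. 115 (1992), 229--231.

\bibitem{karcher} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977), 509--541.

\bibitem{kl} K. Koufany, Y. Lim, \emph{Mostow-type decompositions and geometric means for symmetric cones}, arXiv:2607.27714.

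\bibitem{lang} S. Lang, \emph{Fundamentals of differential geometry}, Springer, 1999.

\bibitem{laro} G. Larotonda, \emph{A geometrical approach to Hilbert--Schmidt operators}, arXiv:0808.2524.

\bibitem{mig1} M. Miglioli, \emph{Unitarization of uniformly bounded subgroups in finite von Neumann algebras}, arXiv:1302.7303.

\bibitem{mig2} M. Miglioli, \emph{Decompositions and complexifications of homogeneous spaces}, arXiv:1307.1138.

\bibitem{mostow} G.D. Mostow, \emph{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. 14 (1955), 31--54.

\bibitem{mqz} H.Z. Munthe-Kaas, G.R.W. Quispel, A. Zanna, \emph{Symmetric spaces and Lie triple systems in numerical analysis of differential equations}, arXiv:1302.3387.

\bibitem{pr} H. Porta, L. Recht, \emph{Conditional expectations and operator decompositions}, Ann. Global Anal. Geom. 12 (1994), 335--339.

\bibitem{tumpach} A.B. Tumpach, \emph{Mostow's decomposition theorem for $L^*$-groups and applications to affine coadjoint orbits and stable manifolds}, arXiv:math-ph/0605039.

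\bibitem{tl} A.B. Tumpach, G. Larotonda, \emph{Totally geodesic submanifolds in the manifold SPD of symmetric positive-definite real matrices}, arXiv:2405.20784.

\end{thebibliography}

\end{document}
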